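\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\dd{\mathrm{d}}
\def\Rr{\mathbb{R}}
\def\Cc{\mathbb{C}}
\def\Hh{\mathbb{H}}
\def\Oo{\mathbb{O}}
\def\Ff{\mathbb{F}}
\def\BBB{\mathcal{B}}
\def\DDD{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Stolarsky's invariance principle via polar coordinates]
{Stolarsky's invariance principle for projective spaces
via polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Skriganov's extension of Stolarsky's invariance
principle to the compact symmetric spaces of rank one, including the value
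of the constant. One argument covers the spheres and all projective spaces.
The only fact about these spaces that it uses is the form of the volume
element in polar coordinates.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Take $N$ points on the sphere $S^d$. Stolarsky \cite{St} discovered that the
sum of their mutual Euclidean distances, added to a fixed multiple of their
quadratic discrepancy with respect to spherical caps, gives a number which
does not depend on the position of the points. Short proofs of this
invariance principle are due to Brauchart and Dick \cite{BD} and to Bilyk,
Dai and Matzke \cite{BDM}. Skriganov \cite{S1} extended it to all compact
Riemannian symmetric spaces of rank one. Our purpose is to give a simpler
proof of his result.

Let $Q=Q(d,d_0)$ be one of these spaces, of real dimension $d$. Thus $Q$ is

(i) a sphere $S^d$, $d\ge1$, and then $d_0=d$; or

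(ii) a projective space $\Ff P^n$, $n\ge2$, over $\Ff=\Rr,\Cc,\Hh$, or the
plane $\Oo P^2$, and then $d_0=\dim_\Rr\Ff\in\{1,2,4,8\}$ and $d=nd_0$.

We scale the Riemannian metric so that the geodesic distance $\theta$ has
maximum $\pi$, and denote by $\mu$ the Riemannian measure of total mass one.
The ball $\BBB(x,r)=\{y\in Q:\theta(x,y)<r\}$ has a volume $v(r)$ which is
the same for all centers $x$. Radii $r\in[0,\pi]$ are weighted by the measure
$\dd\xi^\natural(r)=\sin r\,\dd r$. The \emph{chordal metric} and the
\emph{symmetric difference metric} on $Q$ are
\begin{align}
\tau(x_1,x_2)&=\sin\tfrac12\theta(x_1,x_2),
\label{tau}\\
\theta^\Delta(\xi^\natural,x_1,x_2)&=\frac12\int_0^\pi
\mu\big(\BBB(x_1,r)\,\Delta\,\BBB(x_2,r)\big)\,\dd\xi^\natural(r).
\label{delta}
\end{align}
For a metric $\rho$ on $Q$, let $\langle\rho\rangle$ be its integral against
$\mu\times\mu$. The main result of \cite{S1} says that the two metrics are
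proportional.

\begin{theorem}[Skriganov]\label{thm1}
For every $Q=Q(d,d_0)$ there is a constant $\gamma(Q)>0$ such that
\begin{equation}
\tau(x_1,x_2)=\gamma(Q)\,\theta^\Delta(\xi^\natural,x_1,x_2)
\quad\text{for all } x_1,x_2\in Q .
\label{main}
\end{equation}
Consequently,
\begin{equation}
\gamma(Q)=\frac{\langle\tau\rangle}{\langle\theta^\Delta(\xi^\natural)\rangle}
=\frac{\diam(Q,\tau)}{\diam(Q,\theta^\Delta(\xi^\natural))}.
\label{ratios}
\end{equation}
\end{theorem}

For an $N$-point set $\DDD_N\subset Q$, put
$\tau[\DDD_N]=\sum_{x_1,x_2\in\DDD_N}\tau(x_1,x_2)$, and let
\[
\lambda[\xi^\natural,\DDD_N]=\int_0^\pi\!\int_Q
\big(\#(\BBB(y,r)\cap\DDD_N)-Nv(r)\big)^2\,\dd\mu(y)\,\dd\xi^\natural(r)
\]
be its quadratic discrepancy. Theorem~\ref{thm1} yields the invariance
principle.

\begin{corollary}\label{cor1}
Every $N$-point set $\DDD_N\subset Q$ satisfies
\begin{equation}
\gamma(Q)\,\lambda[\xi^\natural,\DDD_N]+\tau[\DDD_N]=\langle\tau\rangle N^2 .
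\label{inv}
\end{equation}
\end{corollary}

The second theorem of \cite{S1} identifies the constant.

\begin{theorem}[Skriganov]\label{thm2}
For every $Q=Q(d,d_0)$,
\begin{equation}
\gamma(Q)=\frac{\sqrt\pi}{4}\,(d+d_0)\,
\frac{\Gamma(d_0/2)}{\Gamma((d_0+1)/2)}
=\frac{d+d_0}{2d_0}\,\gamma(S^{d_0}).
\label{gamma}
\end{equation}
\end{theorem}

We know of two earlier approaches to these theorems. In \cite{S1}, see also
\cite{S0}, Theorem~\ref{thm1} is proved separately for spheres and for
projective spaces. The latter are realized as sets of idempotent Hermitian
matrices, which for $\Oo P^2$ involves the exceptional Jordan algebra and the
action of the group $F_4$, and the calculation is made on an explicit
geodesic. Theorem~\ref{thm2} is then obtained by a second argument, which
compares the expansions of both metrics in Jacobi polynomials. In
\cite{S2,S3} both theorems are derived from these expansions, with the help
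of Watson's summation theorem for ${}_3F_2(1)$.

The proof below uses no models, isometry groups or series expansions, and it
does not distinguish cases. We introduce polar coordinates $(r,\omega)$ at
the \emph{midpoint} of a shortest geodesic from $x_2$ to $x_1$. If $e$ is the
direction of this geodesic at the midpoint, then
\begin{equation}
\cos\theta(x_1,y)-\cos\theta(x_2,y)=2\,\tau(x_1,x_2)\,(e,\omega)\,\sin r
\label{mid}
\end{equation}
for the point $y$ with coordinates $(r,\omega)$. The metric \eqref{delta} is
half the $L_1$-norm of the left side. On the right side the variables are
separated, so one integration gives both theorems. To prove \eqref{mid}, we
use a uniqueness lemma which reduces it to a trigonometric identity on the
geodesic itself.

Several ideas are borrowed. The $L_1$-representation of \eqref{delta} comes
from \cite[Lemma~2.1]{S00} and \cite[Lemma~3.1]{S1}; for spheres see also
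\cite{BDM}. The plan of placing $x_1,x_2$ symmetrically on a geodesic and
extracting the factor $\tau(x_1,x_2)$ from the integrand is that of
\cite{S1}. The uniqueness lemma is a form of the classical mean value
property of eigenfunctions of the Laplacian \cite{He}. The way we apply it
reflects the known fact that the first eigenfunctions map the geodesics of
$Q$ to plane circles, see Sakamoto \cite{Sa} and, for the approach through
radial eigenfunctions, Szab\'o \cite{Sz}. Formula \eqref{mid} can also be
derived from the laws of cosines for $Q$, see \cite{Br,Hs}. What we add is
the direct route from the volume element to \eqref{mid}, and from
\eqref{mid} to both theorems. None of the results mentioned in this paragraph
is assumed below.

Section~\ref{sec2} recalls polar coordinates and proves the uniqueness lemma.
Theorem~\ref{thm1} and Corollary~\ref{cor1} are proved in Section~\ref{sec3},
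and Theorem~\ref{thm2} in Section~\ref{sec4}.

\section{Polar coordinates and cosines of distances}\label{sec2}

We use the following standard fact, see \cite[Chap.~I, \S4]{He} and
\cite[pp.~177--178]{Ga}. Fix $x\in Q$, and let $S^{d-1}$ be the unit sphere of
the tangent space at $x$, with its uniform probability measure $\dd\omega$.
The map $(r,\omega)\mapsto y=\exp_x(r\omega)$ is a diffeomorphism of
$(0,\pi)\times S^{d-1}$ onto the set $\{y:0<\theta(x,y)<\pi\}$, which has full
measure. In these coordinates $\theta(x,y)=r$ and
\begin{equation}
\dd\mu(y)=A(r)\,\dd r\,\dd\omega,\qquad
A(r)=\frac{(\sin\frac r2)^{d-1}(\cos\frac r2)^{d_0-1}}{B(d/2,d_0/2)},
\label{polar}
\end{equation}
where
\begin{equation}
B(a,b)=\int_0^\pi(\sin\tfrac r2)^{2a-1}(\cos\tfrac r2)^{2b-1}\,\dd r
=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)} .
\label{beta}
\end{equation}

We write $(\cdot,\cdot)$ for the Riemannian inner product and put
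\[
u_x(y)=\cos\theta(x,y).
\]
For $0<r<\pi$ the function $u_x$ is smooth and
$\nabla u_x=-\sin r\,\partial_r$; this vector has length $\sin r$ and points
towards $x$. If $\theta(x,z)$ equals $0$ or $\pi$, the triangle inequality
gives $|u_x(y)-u_x(z)|\le\frac12\theta(y,z)^2$, so $\nabla u_x(z)=0$. Hence
$u_x\in C^1(Q)$.

\begin{lemma}\label{lem1}
Let $F=\sum_{j=1}^k a_ju_{z_j}$, where $z_j\in Q$, $a_j\in\Rr$ and
$\sum_j a_j=0$. If $F$ vanishes at $z_1,\dots,z_k$, then $F$ vanishes
identically.
\end{lemma}

\begin{proof}
Put $\nu=(d+d_0)/2$ and $\kappa=(d-d_0)/2$. The function $A(r)\sin r$ vanishes
at $0$ and $\pi$, and by \eqref{polar} its derivative is
$(\nu\cos r+\kappa)A(r)$. For smooth $h$, integration by parts in $r$
therefore gives
$\int_Q(\nabla u_x,\nabla h)\,\dd\mu=\int_Q(\nu u_x+\kappa)\,h\,\dd\mu$.
Since $\sum_ja_j=0$, it follows that
\begin{equation}
\int_Q(\nabla F,\nabla h)\,\dd\mu=\nu\int_Q Fh\,\dd\mu .
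\label{eigen}
\end{equation}

Fix $j$, and consider the spherical mean
$m(r)=\int_{S^{d-1}}F(\exp_{z_j}(r\omega))\,\dd\omega$. It is a $C^1$ function
with $m(0)=F(z_j)=0$. In \eqref{eigen} take $h=\eta(\theta(z_j,\cdot))$, where
$\eta$ is smooth and non-increasing, and drops from $1$ to $0$ within
$[r,r+\varepsilon]\subset(0,\pi)$. This gives
$\int_0^\pi\eta'm'A=\nu\int_0^\pi\eta\, mA$, and in the limit
$\varepsilon\to0$,
\[
-A(r)\,m'(r)=\nu\int_0^r m(s)A(s)\,\dd s .
\]
For $0<s\le r\le R<\pi$ we have $A(s)/A(r)\le C=(\cos\frac R2)^{1-d_0}$. Thus
$|m'(r)|\le\nu C\int_0^r|m|$, and so $|m(r)|\le\pi\nu C\int_0^r|m|$ on
$[0,R]$. By Gronwall's inequality $m=0$ on $[0,R]$, and hence on $[0,\pi)$.
Therefore
\[
\int_Q F\,u_{z_j}\,\dd\mu=\int_0^\pi m(r)\cos r\,A(r)\,\dd r=0 .
\]
Multiplying by $a_j$ and summing over $j$, we get $\int_QF^2\,\dd\mu=0$.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec3}

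We first establish the midpoint formula \eqref{mid}.

\begin{lemma}\label{lem2}
Let $c:[-t,t]\to Q$, $0<t\le\pi/2$, be a shortest geodesic of unit speed, and
let $o=c(0)$, $e=c'(0)$. Then for $y=\exp_o(r\omega)$, $0<r<\pi$,
\begin{equation}
u_{c(t)}(y)-u_{c(-t)}(y)=2\sin t\;(e,\omega)\,\sin r .
\label{mid2}
\end{equation}
\end{lemma}

\begin{proof}
For $0<s\le t$ put
\[
f_s=\frac{u_{c(s)}-u_{c(-s)}}{2\sin s}.
\]
At a point $c(p)$ of the geodesic we have
\[
f_s(c(p))=\frac{\cos(p-s)-\cos(p+s)}{2\sin s}=\sin p ,
\]
whatever the value of $s$. In particular, $f_t-f_s$ vanishes at the points
$c(\pm t)$ and $c(\pm s)$. By Lemma~\ref{lem1}, $f_t=f_s$ on all of $Q$. Since
$u_{c(s)}(y)=u_y(c(s))$ and $\nabla u_y(o)=\omega\sin r$, we conclude that
\[
f_t(y)=\lim_{s\to0}f_s(y)=(e,\nabla u_y(o))=(e,\omega)\,\sin r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
A point $y$ belongs to exactly one of the balls $\BBB(x_1,r)$, $\BBB(x_2,r)$
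precisely when $r$ lies in the half-open interval with endpoints
$\theta(x_1,y)$ and $\theta(x_2,y)$. The integral of $\sin r$ over this
interval is $|u_{x_1}(y)-u_{x_2}(y)|$. By Fubini's theorem,
\begin{equation}
\theta^\Delta(\xi^\natural,x_1,x_2)=\frac12\int_Q|u_{x_1}-u_{x_2}|\,\dd\mu .
\label{L1}
\end{equation}

We may assume that $x_1\ne x_2$. Choose a shortest geodesic $c$ of unit speed
with $c(t)=x_1$ and $c(-t)=x_2$. Then $2t=\theta(x_1,x_2)$ and
$\sin t=\tau(x_1,x_2)$. Inserting \eqref{mid2} and \eqref{polar} in
\eqref{L1}, we obtain
\begin{equation}
\theta^\Delta(\xi^\natural,x_1,x_2)=\tau(x_1,x_2)
\int_{S^{d-1}}|(e,\omega)|\,\dd\omega\;\int_0^\pi A(r)\sin r\,\dd r .
\label{product}
\end{equation}
Both integrals are positive and depend only on $d$ and $d_0$, which proves
\eqref{main}. Taking the mean and the maximum of \eqref{main} over
$Q\times Q$ gives \eqref{ratios}.
\end{proof}

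We include the usual passage to the invariance principle, cf.\
\cite[Proposition~1.1]{S1}.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $g_x(y,r)=\mathbf 1_{\{\theta(x,y)<r\}}-v(r)$, regarded as an element of
$L_2=L_2(\mu\times\xi^\natural)$. Then
$\lambda[\xi^\natural,\DDD_N]=\|\sum_{x\in\DDD_N}g_x\|^2$. The number
$K=\|g_x\|^2=\int_0^\pi(v-v^2)\,\dd\xi^\natural$ does not depend on $x$, and
\eqref{main} reads
\[
\gamma(Q)^{-1}\tau(x_1,x_2)=\tfrac12\|g_{x_1}-g_{x_2}\|^2
=K-(g_{x_1},g_{x_2})_{L_2}.
\]
As $\int_Qg_x\,\dd\mu(x)=0$, averaging this identity gives
$\langle\tau\rangle=\gamma(Q)K$. Summing it over $x_1,x_2\in\DDD_N$ then gives
\eqref{inv}.
\end{proof}

\section{Proof of Theorem 1.2}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The number $1/\gamma(Q)$ is the product of the two integrals in
\eqref{product}. The first of them is
\[
\int_{S^{d-1}}|(e,\omega)|\,\dd\omega
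=\frac{\Gamma(\frac d2)}{\sqrt\pi\;\Gamma(\frac{d+1}2)} .
\]
Indeed, for $d=1$ both sides equal $1$, and for $d\ge2$ the left side is the
ratio of $\int_0^\pi|\cos\varphi|\sin^{d-2}\varphi\,\dd\varphi=\frac2{d-1}$ to
$\int_0^\pi\sin^{d-2}\varphi\,\dd\varphi=B(\frac12,\frac{d-1}2)$. By
\eqref{polar} and \eqref{beta}, the second is
\[
\int_0^\pi A(r)\sin r\,\dd r
=\frac{2B(\frac{d+1}2,\frac{d_0+1}2)}{B(\frac d2,\frac{d_0}2)}
=\frac4{d+d_0}\,
\frac{\Gamma(\frac{d+1}2)\,\Gamma(\frac{d_0+1}2)}
{\Gamma(\frac d2)\,\Gamma(\frac{d_0}2)} .
\]
Multiplying, we get the first equality in \eqref{gamma}. The second follows
by comparison with the case $d=d_0$.
\end{proof}

\end{document}
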